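# Open homomorphisms of $m$-step solvable Galois groups and rigidity

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $K$ be a number field, $G_K$ its absolute Galois group, and $K^{(m)}$ its maximal $m$-step solvable extension, so that $K^{(0)}=K$ and $K^{(m+1)}$ is the maximal abelian extension of $K^{(m)}$. Put $G_K^m=\mathrm{Gal}(K^{(m)}/K)$. All fields lie in $\overline{\mathbf Q}$, all homomorphisms are continuous, and a homomorphism is *open* if its image is open. We write $\chi$ for the cyclotomic character, with values in $\widehat{\mathbf Z}^\times$.

If $L$ is a second number field, a homomorphism $\beta:G_K^n\to G_L^n$ is the same thing as a homomorphism $G_K\to G_L^n$. It gives homomorphisms $\beta_m:G_K^m\to G_L^m$ for $m\le n$. An embedding $\sigma:L^{(m)}\to K^{(m)}$ *induces* $\beta_m$ if the square

$$\begin{array}{ccc} L^{(m)} & \xrightarrow{\ \sigma\ } & K^{(m)} \\ {\scriptstyle\beta_m(g)}\downarrow & & \downarrow{\scriptstyle g} \\ L^{(m)} & \xrightarrow{\ \sigma\ } & K^{(m)}\end{array}$$

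commutes for every $g\in G_K$. Such a $\sigma$ carries $L$ into $K$. We are concerned with the following question.

**Question 1** *What is the least $i$ such that, for every open homomorphism $\beta:G_K^{m+i}\to G_L^{m+i}$, the map $\beta_m$ is induced by a field embedding?*

This is the finite-step form of Uchida's conjecture [U] that open homomorphisms between solvably closed Galois groups of number fields come from fields. Hoshi [H] reduced that conjecture to compatibility with $\chi$, and it was recently proved in [O].

For isomorphisms, Saïdi and Tamagawa [ST] showed that $i=3$ suffices and asked whether a smaller value does. For homomorphisms, $i=3$ was obtained under local hypotheses by Corato and Saïdi [CS], and under compatibility with $\chi$ by Mao and Saïdi [MS]. The best result so far is due to Mao [M]: $i=2$ suffices for $m\ge2$, and also for $m=1$ if $\chi\circ\beta=\chi$. The value $i=0$ does not suffice (see the remarks in Section 4). We show that the answer is $i=1$ for every $m\geq 2$.

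**Theorem 1** *Let $K$ and $L$ be number fields and let $\beta:G_K^{m+1}\to G_L^{m+1}$ be an open homomorphism.*

1. *If $m\ge2$, then $\beta_m$ is induced by a unique embedding $L^{(m)}\to K^{(m)}$.*

2. *If $m=1$, then $\beta_1$ is induced by an embedding $L^{(1)}\to K^{(1)}$ if and only if $\chi\circ\beta=\chi$. The restriction of this embedding to $L$ is unique.*

In particular, there is an open homomorphism $G_K^3\to G_L^3$ if and only if $L$ embeds in $K$. Along the way we obtain the following statement, which was known with $4$ in place of $3$ by [M, Theorem 3].

**Theorem 2** *Every open homomorphism $\beta:G_K\to G_{\mathbf Q}^3$ satisfies $\chi\circ\beta=\chi$.*

Earlier proofs spend two solvable steps on showing that decomposition groups go to decomposition groups. We avoid this in two ways. Part 2 of Theorem 1 is proved without matching decomposition groups at all, by treating the pullback of Kummer classes as a support problem. For Theorem 2 we use twisted Kummer classes to recover the part of a Frobenius element which local arguments do not control at depth three.

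Our proof of Theorem 2 does need the third step, in Lemma 5 and Proposition 2. So for $m=1$ we only know that the answer to Question 1 is $1$ or $2$, and we leave the following open.

**Question 2** *Does every open homomorphism $G_K\to G_{\mathbf Q}^2$ preserve $\chi$?*

Part 2 of Theorem 1 is proved in Section 2. Section 3 proves Theorem 2 on an open subgroup. In Section 4 we finish the proofs and show that $i=0$ fails.

*Notation.* We write $D_v$ and $I_v$ for decomposition and inertia groups, $\mathrm Nv$ for the absolute norm, and $\chi_\ell$ for the $\ell$-adic component of $\chi$. Dirichlet characters are viewed as Galois characters through $\chi$. Given $\beta:G_K\to G_L^n$ and a finite extension $E$ of $L$ inside $L^{(j)}$, with $j\le n$, let $E^\beta$ be the fixed field of $\beta^{-1}(\mathrm{Gal}(L^{(n)}/E))$. Since $E^{(n-j)}\subset L^{(n)}$, we get a homomorphism $G_{E^\beta}\to G_E^{n-j}$, which is open if $\beta$ is.

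## 2 Rigidity for metabelian quotients

### 2.1 Kummer classes

Let $\ell$ be an odd prime. For a number field $E$ put

$$\widehat E=\varprojlim E^\times/E^{\times\ell^k}=H^1(G_E,\mathbf Z_\ell(1)).$$

For a character $\rho:G_L\to\overline{\mathbf Q}_\ell^\times$ we write $H^1(G_L,\rho)$ for cohomology with coefficients in $\overline{\mathbf Q}_\ell(\rho)$. A cocycle is additive on $G_{L^{(1)}}$, so it factors through $G_L^2$. An open homomorphism $\beta:G_K\to G_L^2$ therefore defines a map

$$\beta^*:H^1(G_L,\rho)\to H^1(G_K,\rho\beta).$$

This map is injective, because inflation is injective and so is restriction to an open subgroup.

If $\xi$ is a character of $G_L$ of finite order which cuts out the field $E$, then $H^1(G_L,\chi_\ell\xi^{-1})$ is the $\xi$-eigenspace of $\widehat E\otimes\overline{\mathbf Q}_\ell$. Suppose that a prime $w$ of $L$ splits completely in $E$, and let $\pi$ generate a power of one prime of $E$ above $w$. We denote the $\xi$-component of $\pi$ by

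$$\kappa_w\in H^1(G_L,\chi_\ell\xi^{-1}).$$

Taking valuations shows that, for fixed $\xi$, the classes $\kappa_w$ are linearly independent.

For the rest of Section 2, let $\beta:G_K\to G_L^2$ be open with $\chi\beta=\chi$. For every finite abelian $E/L$ we obtain in the same way a map $\beta^*:\widehat E\to\widehat{E^\beta}$. It is compatible with enlarging $E$, and

$$\beta^*(\beta(g)a)=g\,\beta^*(a)\qquad(g\in G_K).\tag{1}$$

The next proposition is the main step. Its last paragraph is the Kummer–Chebotarev argument used for the support problem in [CRS].

**Proposition 1** *Let $a\in E^\times$, and let $N$ be a finite Galois extension of $\mathbf Q$ containing $E$ and $E^\beta$. Let $\Gamma\subset N^\times$ be generated by the conjugates of $a$ over $\mathbf Q$ and by the rational primes lying below the support of $a$. Then $\beta^*a$ lies in the image of $\Gamma\otimes\mathbf Z_\ell$ in $\widehat N$.*

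**Proof:** Fix $k$, and choose $b\in(E^\beta)^\times$ representing $\beta^*a$ modulo $\ell^k$-th powers. Let $p$ be a prime that splits completely in $N_k=N(\mu_{\ell^k},\Gamma^{1/\ell^k})$, and above which $a$ and $b$ are units. Let $C$ be the subfield of $\mathbf Q(\mu_p)$ of degree $\ell^k$. It is totally ramified at $p$, hence linearly disjoint from $N$.

We claim that $a$ is a local norm from $EC$ at every place of $E$. Above $p$ it is an $\ell^k$-th power. A rational prime below the support of $a$ is an $\ell^k$-th power modulo $p$, so it splits completely in $C$. At the other finite places $a$ is a unit and the extension is unramified. The infinite places split because $\ell$ is odd. By Hasse's norm theorem, $a$ is the norm of some $c\in EC$.

Since $\chi\beta=\chi$, we have $(EC)^\beta=E^\beta C$, and $\beta$ identifies $\mathrm{Gal}(E^\beta C/E^\beta)$ with $\mathrm{Gal}(EC/E)$. The map $\widehat{E^\beta}\to\widehat{E^\beta C}$ is injective, as $\mathbf Z_\ell(1)$ has no invariants. So (1) shows that $\beta^*a$ is the norm of $\beta^*c$, and hence $b$ is a norm from $E^\beta C$. Above $p$ this extension is totally and tamely ramified of degree $\ell^k$, and $b$ is a unit. Therefore $b$ is an $\ell^k$-th power at every place above $p$.

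This holds for almost all $p$ that split completely in $N_k$. By Chebotarev's theorem $b$ is an $\ell^k$-th power in $N_k$. By Kummer theory $b\in\Gamma\cdot N(\mu_{\ell^k})^{\times\ell^k}$. As $\ell$ is odd, $H^1(N(\mu_{\ell^k})/N,\mu_{\ell^k})=0$, and so $b\in\Gamma\cdot N^{\times\ell^k}$. Since $k$ is arbitrary and $\Gamma\otimes\mathbf Z_\ell$ is compact, the proposition follows.

### 2.2 Proof of part 2 of Theorem 1

For an embedding $\sigma:L\to\overline{\mathbf Q}$ define

$$\mathrm{res}_\sigma:G_{\sigma(L)}\to G_L^1,\qquad g\mapsto\tilde\sigma^{-1}g\tilde\sigma .$$

Here $\tilde\sigma$ is an extension of $\sigma$ to $L^{(1)}$, and its choice does not matter.

**Lemma 1** *If $\mathrm{res}_\sigma$ and $\mathrm{res}_{\sigma'}$ agree modulo squares on an open subgroup of $G_{\mathbf Q}$, then $\sigma=\sigma'$.*

**Proof:** We may take the subgroup to be $G_M$, with $M/\mathbf Q$ Galois and containing $L$. Let $\mathfrak P$ be a prime of $\overline{\mathbf Q}$ above a rational prime that splits completely in $M$. The two maps send $D_{\mathfrak P}\subset G_M$ onto $D_w$ and $D_{w'}$, where $w=\sigma^{-1}\mathfrak P$ and $w'=\sigma'^{-1}\mathfrak P$. If $\sigma\ne\sigma'$ then $w\neq w'$. Some quadratic extension of $L$ is then split at $w$ and not at $w'$, which contradicts the hypothesis.

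**Lemma 2** *For every character $\xi$ of $G_L$ of finite order there is an embedding $\sigma:L\to\overline{\mathbf Q}$ such that $\xi\beta=\xi\circ\mathrm{res}_\sigma$ on $G_{K\sigma(L)}$.*

**Proof:** Let $n$ be the order of $\xi$. Choose a prime $p\equiv1 \pmod n$ that is unramified in the fields cut out by $\xi$ over $L$ and by $\xi\beta$ over $K$. Let $\varepsilon$ be a Dirichlet character modulo $p$ of order $n$. Put $\xi'=\xi\varepsilon$, and let $E$ be the field it cuts out.

Take a class $\kappa_w$ for $\xi'$, coming from $\pi\in E^\times$. By (1), $\beta^*\kappa_w$ is a nonzero eigenvector of $G_K$ with character $\xi'\beta$. By Proposition 1 it lies in the image of $\Gamma\otimes\overline{\mathbf Q}_\ell$, where $\Gamma$ is the group attached to $\pi$. Every irreducible constituent of this representation of $G_{\mathbf Q}$ occurs in

$$\mathrm{Ind}_E^{\mathbf Q}1=\bigoplus_{j \bmod n}\mathrm{Ind}_L^{\mathbf Q}\,\xi'^j.$$

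By Mackey's formula there are $j$ and $\sigma$ with $\xi'\beta=(\xi'\circ\mathrm{res}_\sigma)^j$ on $G_{K\sigma(L)}$. On an inertia group at $p$ this reads $\varepsilon=\varepsilon^j$, so $j\equiv1\pmod n$. Now cancel $\varepsilon$.

**Proof of part 2 of Theorem 1:** An inducing embedding acts on roots of unity, so the condition $\chi\beta=\chi$ is necessary. Uniqueness on $L$ follows from Lemma 1.

For existence, let $\Xi$ be the group of characters of $G_L$ of finite order. Let $\Xi_\sigma$ be the subgroup of those which satisfy the conclusion of Lemma 2 for $\sigma$. Then $\Xi$ is the union of the finitely many $\Xi_\sigma$.

If $\Xi_\sigma$ and $\Xi_{\sigma'}$ both have finite index, then $\mathrm{res}_\sigma/\mathrm{res}_{\sigma'}$ has finite image, and $\sigma=\sigma'$ by Lemma 1. By Neumann's lemma [N], a group which is a finite union of subgroups is the union of those among them of finite index. Hence $\Xi=\Xi_\sigma$ for exactly one $\sigma$.

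Conjugating by $g\in G_K$ gives $\Xi_{g\sigma}=\Xi_\sigma$, so $g\sigma=\sigma$. Thus $\sigma(L)\subset K$ and $\beta_1=\mathrm{res}_\sigma$ on $G_K$. Any extension of $\sigma$ to $L^{(1)}$ induces $\beta_1$.

## 3 Rigidity for the cyclotomic character

In this section $\beta:G_K\to G_{\mathbf Q}^3$ is open. Put $\psi=\chi\beta$ and $\theta=\psi/\chi$, with $\ell$-adic components $\psi_\ell$ and $\theta_\ell$. We prove that $\theta$ has finite image. For this purpose we may enlarge $K$.

The overall plan is that of [O]. We take from there Lemma 3, the use of a sign character to obtain finiteness, the bound by $S$-units, and the choice of $\ell$ by Kummer conditions. The argument for part 1 of Corollary 1 is Uchida's [U]. The new ingredient is the character $\xi$ of Section 3.3.

### 3.1 Additive characters and active primes

For a number field $M$ put $X_\ell(M)=\mathrm{Hom}(G_M,\mathbf Q_\ell)\otimes\overline{\mathbf Q}_\ell$. Its elements are unramified outside $\ell$. For $v\nmid\ell$ we write $x(v)$ for the value of $x$ at Frobenius. We put $\lambda=\log\chi_\ell$.

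By class field theory, $X_\ell(M)$ is the space of linear forms on $M\otimes\overline{\mathbf Q}_\ell$ that kill the logarithms of the units. Moreover $x(v)=0$ exactly when the form kills the logarithm of a generator of a power of $v$.

We use the $\ell$-adic Waldschmidt–Masser theorem ([W]; see also [D]) in the following form: *a $k\times n$ matrix of $\ell$-adic logarithms of $kn$ multiplicatively independent algebraic $\ell$-adic units has rank at least $kn/(k+n)$.*

**Lemma 3** *([O, Proposition 3.2]) Let $x\in X_\ell(M)$ vanish on an infinite set $\Sigma$ of primes.*

1. *If the primes in $\Sigma$ have degree one, then $x=0$.*
2. *If $M/\mathbf Q$ is Galois and the primes in $\Sigma$ all have Frobenius $\delta\in\mathrm{Gal}(M/\mathbf Q)$, then $\sum_{g\in\langle\delta\rangle}gx=0$.*
3. *In all cases the corestriction $\mathrm{cor}_{M/\mathbf Q}\,x$ is zero.*

**Proof:** Let $n=[M:\mathbf Q]$. For part 1, choose $k>n(n-1)$ primes of $\Sigma$ above distinct unramified rational primes, and let $b_1,\dots,b_k$ generate powers of them. The $kn$ conjugates of the $b_i$ have disjoint supports. The matrix of their logarithms therefore has rank greater than $n-1$, and $x=0$.

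For part 2, the corestriction of $x$ to the fixed field of $\delta$ vanishes at the primes below $\Sigma$. These have degree one, so part 1 applies. For part 3, pass to the Galois closure and apply part 2 to a Frobenius element that occurs infinitely often.

The next lemma contains all the local theory that we need.

**Lemma 4** *Let $E$ be a number field, $\ell$ an odd prime, and $q>1$ an integer prime to $\ell$. Suppose that $t,g\in G_E^2$ satisfy $gtg^{-1}=t^q$, and that $t$ topologically generates a group isomorphic to $\mathbf Z_\ell$. Let $h$ be the pro-$\ell$ component of the image of $g$ in $G_E^1$.*

1. *The element $h$ has infinite order. There is exactly one finite prime $w$ of $E$ such that $D_w\subset G_E^1$ contains a positive power of $h$, and $w\nmid\ell$.*
2. *If $a\in E^{(1)}$ is a unit at all primes above $w$, then any power of $t$ that fixes $E^{(1)}$ fixes all $\ell$-power roots of $a$.*

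**Proof:** Put $\Omega=E^{(1)}$. The element $t^{q-1}$ fixes $\Omega$, so after passing to a power we may assume that $t$ does. Kummer theory attaches to $t$ a nonzero homomorphism $\nu:\Omega^\times\to\mathbf Z_\ell(1)$. The relation between $g$ and $t$ becomes

$$\nu(ga)=\chi_\ell(g)q^{-1}\nu(a).$$

Every $a$ is fixed by a power of $g$, so $\chi_\ell(g)q^{-1}$ is a root of unity in $\mathbf Z_\ell$. It follows that $h$ has infinite order and that $\nu(ha)=\nu(a)$ for all $a$.

Let $a$ be any element with $\nu(a)\ne0$. Let $M\subset\Omega$ be the fixed field of a power of $h$ that fixes $a$. Then $\Omega/M$ is a $\mathbf Z_\ell$-extension; call its layers $M_k$. If $a$ is a norm from $M_k$, then $\ell^k$ divides $\nu(a)$. So for large $k$ the cyclic algebra $(M_k/M,a)$ is not split. The Hasse principle for Brauer groups passes to infinite algebraic extensions by compactness. Hence the algebra is not split at some place $u$ of $M$. Let $w$ be the place of $E$ below $u$.

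The decomposition group $D=D_w\cap\mathrm{Gal}(\Omega/M)$ is nontrivial. So $w$ is finite and $D_w$ contains a positive power of $h$. If $w$ divided $\ell$, then $D_w$ would have a quotient $\mathbf Z_\ell^2$. The local degree $[D_w:D]$ of $M/E$ at $u$ would then be divisible by $\ell^\infty$, and the algebra would split at $u$. Thus $w\nmid\ell$. The inertia group of $w$ in $G_E^1$ now has finite $\ell$-part, so $\Omega/M$ is unramified at $u$. Hence $a$ is not a unit at $u$.

Decomposition groups in $G_E^1$ of distinct finite primes intersect trivially [ST, Proposition 1.3]. So $w$ is unique, and in particular it does not depend on $a$. Both parts follow.

We now normalise $K$. Choose an imaginary quadratic field $F$ that is not fixed by $\beta(G_K)$. For each $\ell$, the space $X_\ell(F)$ is spanned by $\lambda$ and an anticyclotomic character $\eta:G_F\to\mathbf Z_\ell$. The nontrivial element of $\mathrm{Gal}(F^\beta/K)$ changes the sign of $\eta\beta$, so $\eta\beta$ has corestriction zero. Replace $K$ by a finite Galois extension of $\mathbf Q$ containing $F$ and $F^\beta$, and put $n=[K:\mathbf Q]$. Then $\beta$ gives an open homomorphism $G_K\to G_F^2$, and for every $\ell$

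$$\mathrm{cor}_{K/\mathbf Q}(\eta\beta)=0.\tag{2}$$

Let $\ell$ be odd, and let $v\nmid\ell$ be a prime of $K$ with a chosen prolongation $\tilde v$ to $\overline{\mathbf Q}$. Let $\tau$ generate a Sylow pro-$\ell$ subgroup of $I_v$. By the Frattini argument there is a Frobenius lift $\varphi\in D_v$ with $\varphi\tau\varphi^{-1}=\tau^{\mathrm Nv}$. Adapting a term from [O], we call $v$ *active at $\ell$* if the image of $\tau$ in $G_F^2$ has infinite order.

Suppose that $v$ is active, and let $E$ be a number field with $F\subset E\subset\mathbf Q^{(1)}$. Lemma 4 applies to the images in $G_E^2$ of suitable powers of $\tau$ and $\varphi$, and gives a prime $w_E\nmid\ell$ of $E$. By uniqueness these primes are compatible as $E$ grows. We call $w_F$ the *target* of $v$.

**Lemma 5** *Let $v$ be active at $\ell$, with target above the rational prime $p$.*

1. *There is $f\in\widehat{\mathbf Z}$ such that $\psi_r(\varphi)=p^f$ for all primes $r\ne p$.*
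2. *For $x\in X_\ell(E)$, the character $x\beta\in X_\ell(E^\beta)$ vanishes at the prime below $\tilde v$ if and only if $x(w_E)=0$.*

**Proof:** Conjugation by $\beta(\varphi)$ on $G_E^1$ fixes the element $h$ of Lemma 4, so $\beta(\varphi)$ fixes $w_E$. This holds for all $E$. Hence $\psi(\varphi)$ lies in the decomposition group of $p$ in $\widehat{\mathbf Z}^\times$, which is part 1.

For part 2, a power of $h$ is an element of infinite order in the pro-$\ell$ part of $D_{w_E}$. This group is an extension of the group $\mathbf Z_\ell$ generated by Frobenius by a finite group. So $x(h)$ is a nonzero multiple of $x(w_E)$.

**Lemma 6** *Let $\xi$ be a character of $G_F$ of finite order that is trivial on $D_w$, and let $\kappa_w\in H^1(G_F,\chi_\ell\xi^{-1})$ be as in Section 2.1. Suppose that $\beta^*\kappa_w$ has nonzero restriction to $I_v$, where $v\nmid\ell$. Then $v$ is active at $\ell$ with target $w$, and $\theta_\ell=\xi\beta$ on $D_v$.*

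**Proof:** The class has coefficients in $\rho=\psi_\ell(\xi\beta)^{-1}$, and $\rho(I_v)$ is finite. The group $H^1(I_v,\rho)$ is zero if $\rho$ is ramified at $v$, and is $\mathrm{Hom}(\mathbf Z_\ell(1),\rho)$ otherwise. The restriction of a global class is invariant under $D_v$. So $\rho=\chi_\ell$ on $D_v$, and the cocycle is nonzero on every positive power of $\tau$. In particular $v$ is active.

On a power of $\beta(\tau)$ that fixes $F^{(1)}$, the cocycle $\kappa_w$ is a linear combination of Kummer cocycles of elements of $F^{(1)}$ which are units outside $w$. By part 2 of Lemma 4, the target must be $w$.

Let $w\nmid\ell$ be a prime of $F$ above a prime $p$ that splits in $F$. Then $\eta(w)\ne0$, because $\pi/\bar\pi$ is not a root of unity when $\pi$ generates a power of $w$. Define

$$\eta_w=\eta-\frac{\eta(w)}{\log_\ell p}\,\lambda\in X_\ell(F).$$

This character vanishes at $w$.

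**Corollary 1** *Let $\ell$ be an odd prime.*

1. *All but finitely many primes of $F$ are targets of primes $v$ that are active at $\ell$ and satisfy $\theta_\ell(D_v)=1$.*
2. *For $w$ as above, $\eta_w\beta$ vanishes at only finitely many primes of $K$. In particular $w$ is the target of only finitely many primes active at $\ell$.*

**Proof:** Take $\xi=1$. The classes $\beta^*\kappa_w$ are linearly independent, while the classes in $H^1(G_K,\psi_\ell)$ that are unramified outside $\ell$ form a finite-dimensional space. So part 1 follows from Lemma 6.

By part 1, $\lambda\beta-\lambda=\log\theta_\ell$ vanishes at infinitely many primes. By Lemma 3, $\mathrm{cor}_{K/\mathbf Q}(\lambda\beta)=n\lambda$. With (2) this gives $\mathrm{cor}_{K/\mathbf Q}(\eta_w\beta)\ne0$. Part 2 now follows from part 3 of Lemma 3 and part 2 of Lemma 5.

### 3.2 The logarithm of $\theta$

**Proposition 2** *If $\ell\equiv1\pmod n$ is a prime unramified in $F$, then $\theta_\ell^{\,\ell-1}=1$.*

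**Proof:** Note that $n$ is even, so $\ell$ is odd. It is enough to find $c\in\mathrm{Gal}(K/\mathbf Q)$ that fixes $\lambda\beta$ and is the Frobenius of infinitely many $v$ with $\theta_\ell(D_v)=1$. For then $c$ fixes $\log\theta_\ell$, and part 2 of Lemma 3 gives $\log\theta_\ell=0$.

For a Dirichlet character $\mu$, let $S(\mu)$ be the stabiliser of $\mu\beta$ in $\mathrm{Gal}(K/\mathbf Q)$. We have $S(\mu)\subset S(\mu^k)$. If $\mu$ and $\mu'$ have coprime orders, then $S(\mu\mu')=S(\mu)\cap S(\mu')$. Let $\omega$ be a faithful character of a layer of the cyclotomic $\mathbf Z_\ell$-extension of $\mathbf Q$, the layer being so high that $S(\omega)$ is the stabiliser of $\lambda\beta$.

Choose Dirichlet characters $\rho_0,\dots,\rho_n$ with distinct prime conductors, different from $\ell$ and unramified in $F$, such that the order of $\rho_i$ is a positive power of $n^2$ and

$$S(\rho_i)=S(\rho_i^{n^2}).\tag{3}$$

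To find $\rho_i$, start with a character of order $n^{2(n+1)}$ and raise it repeatedly to the power $n^2$. The stabilisers increase, so two consecutive ones agree before the character becomes trivial.

Let $E$ be the compositum of $F$, $\mathbf Q(\mu_\ell)$ and the fields cut out by $\omega$ and the $\rho_i$. Let $N$ be a finite Galois extension of $\mathbf Q$ containing $E^\beta$, and let $\zeta$ be a primitive $n^2$-th root of unity. For each $i$ there are infinitely many primes $p$ that split in $F$, are primitive roots modulo $\ell$, and satisfy

$$\omega(p)=1,\qquad\rho_i(p)=\zeta,\qquad\rho_j(p)=1\quad(j\ne i).$$

By Corollary 1 there is an infinite set $\Sigma_i$ of active primes $v$ with $\theta_\ell(D_v)=1$, whose targets are distinct and lie above such primes $p$. We may assume that the primes of $N$ below the $\tilde v$ all have the same Frobenius $\delta_i\in\mathrm{Gal}(N/\mathbf Q)$.

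Two of the $\delta_i$ have the same image $c$ in $\mathrm{Gal}(K/\mathbf Q)$. Renumber so that they are $\delta=\delta_0$ and $\delta'=\delta_1$. Put $\rho=\rho_0$, and let $d$ be the order of $c$.

For $v\in\Sigma_0$ the norm $\mathrm Nv$ is a $d$-th power, and $p^f\equiv\mathrm Nv\pmod\ell$ by Lemma 5. Since $p$ is a primitive root and $d\mid\ell-1$, we get $d\mid f$. Fix one such $v$ and its $f$. The Frobenius elements over $K$ of the primes in $\Sigma_0$ and $\Sigma_1$ are $\delta^d$ and $\delta'^d$, so Lemma 5 gives

$$\omega\beta(\delta^d)=\omega\beta(\delta'^d)=\rho\beta(\delta'^d)=1,\qquad\rho\beta(\delta^d)=\zeta^f.\tag{4}$$

Let $e$ be the index of $S(\omega\rho)\cap\langle c\rangle$ in $\langle c\rangle$. If $e=1$, then $c$ fixes $\lambda\beta$ and we are done. Suppose that $e>1$, and put $\xi=\omega\rho^{n^2/e}$. By (3), $S(\xi)=S(\omega\rho)$.

As a representation of $\mathrm{Gal}(E/F)$, the space $E\otimes\overline{\mathbf Q}_\ell$ is twice the regular representation, and the units account for at most one copy. So $X_\ell(E)$ contains a nonzero $\xi$-eigenvector $x$. Since $\beta$ is open, $y=x\beta\in X_\ell(N)$ is nonzero. It is an eigenvector of $\mathrm{Gal}(N/K)$ with character $\xi\beta$. By (4), and because $e\mid f$, both $\delta^d$ and $\delta'^d$ fix $y$.

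For $v\in\Sigma_0$, the Frobenius of the target fixes $w_E$ and multiplies $x$ by $\zeta^{n^2/e}\ne1$. So $x(w_E)=0$. On the other hand, $x$ comes by restriction from the extension of $F$ cut out by $\xi$, in which the primes above the targets of $\Sigma_1$ have degree one. So by Lemma 3, $x(w_E)\ne0$ for almost all $v\in\Sigma_1$. By Lemma 5, $y$ vanishes at infinitely many primes with Frobenius $\delta$, and is nonzero at some prime fixed by $\delta'$. Using Lemma 3 again,

$$\sum_{0\le i<d}\delta^iy=0,\qquad\sum_{0\le i<d}\delta'^iy\ne0.$$

The vectors $\delta^iy$ are eigenvectors of $\mathrm{Gal}(N/K)$, and two of them have the same character exactly when their indices agree modulo $e$. The same holds for $\delta'$. Hence

$$\sum_{0\le i<d/e}\delta^{ei}y=0,\qquad\sum_{0\le i<d/e}\delta'^{ei}y\ne0.\tag{5}$$

Write $\delta'^e=h\delta^e$ with $h\in\mathrm{Gal}(N/K)$. For $\mu=\omega$ or $\rho$, the character $\mu\beta$ is fixed by $c^e$, so

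$$\mu\beta(h)^{d/e}=\mu\beta(\delta'^d)/\mu\beta(\delta^d).$$

Since $\ell\nmid d$, (4) gives $\omega\beta(h)=1$. It also gives $\rho\beta(h)^{n^2/e}=\zeta^{-fn^2/d}=1$, because $d\mid f$. Thus $\xi\beta(h)=1$. The operators $\delta^e$ and $\delta'^e$ therefore agree on the $\xi\beta$-eigenspace, which they both preserve. This contradicts (5).

### 3.3 Finiteness of $\theta$

For an integer $B\ge2$ put $\mathbf Z_B=\prod_{s\mid B}\mathbf Z_s$, the product being over primes. An element of $\mathbf Q_{>0}^\times\otimes\mathbf Z_B$ involves only finitely many primes. At any other prime $\ell$ it has a reduction in $\mathbf F_\ell^\times\otimes\mathbf Z_B$.

**Lemma 7** *Let $x_1,\dots,x_t$ be nontrivial elements of $\mathbf Q_{>0}^\times\otimes\mathbf Z_B$. There are infinitely many primes $\ell\equiv1\pmod B$ at which all the $x_i$ have nontrivial reduction. If $r$ is a prime such that $r-1$ has a prime factor greater than $B$, we may also require $\ell\not\equiv1\pmod r$.*

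**Proof:** Put $J=B^k$. The kernel of $\mathbf Q^\times/\mathbf Q^{\times J}\to\mathbf Q(\mu_J)^\times/\mathbf Q(\mu_J)^{\times J}$ is $H^1((\mathbf Z/J)^\times,\mu_J)$. It is killed by $2$, since the central element $-1$ acts by inversion. So for large $k$ each $x_i$ has order greater than $t$ modulo $J$-th powers in $\mathbf Q(\mu_J)$.

Let $M$ be obtained from $\mathbf Q(\mu_J)$ by adjoining the $J$-th roots of the primes involved. The elements of $\mathrm{Gal}(M/\mathbf Q(\mu_J))$ that pair trivially with $x_i$ form a subgroup of index greater than $t$. So some $\gamma$ lies in none of these $t$ subgroups, and the primes with Frobenius $\gamma$ have the first property.

The degree $[M:\mathbf Q]$ has no prime factor greater than $B$, so $\mu_r\not\subset M$. For the second property, extend $\gamma$ to $M(\mu_r)$ so that it moves $\mu_r$.

**Proposition 3** *The character $\theta$ has finite image.*

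**Proof:** Suppose not. Choose an integer $R$ such that the image of $\theta$ in $(\mathbf Z/R)^\times$ has more than $n$ elements. The kernel of $\theta \bmod R$ has at most $n$ conjugates under $G_{\mathbf Q}$, so these do not cover $G_K$. By Chebotarev's theorem there is a set $T$ of $2n+1$ primes $p\nmid R$, split completely in $K$, such that

$$\theta(\varphi)\not\equiv1 \pmod R\quad\text{for every Frobenius lift }\varphi\text{ at every }v\mid p.\tag{6}$$

For each $p\in T$ choose a prime $w_p$ of $F$ above it. Put $B=n\cdot\#(\mathbf Z/R)^\times$, and fix a prime $r\notin T$ such that $r-1$ has a prime factor greater than $B$.

In this proof $\eta$ and $\eta_{w_p}$ denote the *$r$-adic* characters defined in Section 3.1. Let $C_p$ be the set of primes of $K$ that divide $r$ or at which $\eta_{w_p}\beta$ vanishes. It is finite by Corollary 1.

We first choose $\ell$. Consider the pairs $(p,v)$, with $p\in T$ and $v\in C_p$, for which some Frobenius lift $\varphi$ at $v$ satisfies $\psi(\varphi)=p^f$ away from $p$ for some $f\in\widehat{\mathbf Z}$. For each such pair fix one choice of $\varphi$ and $f$. The element $p^f/\mathrm Nv$ of $\mathbf Q_{>0}^\times\otimes\mathbf Z_B$ is nontrivial. This is clear if $v\nmid p$, and it follows from (6) if $v\mid p$.

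By Lemma 7 there is a prime $\ell\equiv1\pmod B$, with $\ell\not\equiv1\pmod r$, at which all these elements have nontrivial reduction. We take $\ell$ outside $T$, unramified in $F$, and not below any prime in any $C_p$. Then $\theta_\ell(\varphi)\ne1$ for each of the chosen lifts. In view of part 1 of Lemma 5, this shows:

$$\text{if }v\in C_p\text{ is active at }\ell\text{ with target }w_p,\text{ then }\theta_\ell(D_v)\ne1.\tag{7}$$

We do not know that the primes which are active at $\ell$ with target $w_p$ lie in $C_p$, since Lemma 4 controls only the pro-$\ell$ part of Frobenius. So we next construct a twist that removes the other ones.

Let $e_j$ be a surjection from $\mathbf Z_r$ onto the $r^j$-th roots of unity in $\overline{\mathbf Q}_\ell$. By Lemma 7, applied with $r$ in place of $B$, the map

$$\mathbf Z_r^T\to\prod_{s\notin T}\mathbf F_s^\times\otimes\mathbf Z_r,\qquad(a_p)\mapsto\prod p^{a_p},$$

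is injective. By duality there is a Dirichlet character $\varepsilon$ of $r$-power order, with conductor prime to $T$, such that $\varepsilon(p)=e_j(\eta(w_p))$ for all $p\in T$. Put

$$\xi=(e_j\circ\eta)\,\varepsilon^{-1}.$$

This is a character of $G_F$ of $r$-power order, and it is trivial on every $D_{w_p}$.

Let $v$ be active at $\ell$ with target $w_p$. Take $\varphi$ and $f$ as in Lemma 5, and let $f_r\in\mathbf Z_r$ be the $r$-component of $f$. Then $\varepsilon\beta(\varphi)=\varepsilon(p)^f$ and $\log\psi_r(\varphi)=f_r\log_rp$. Therefore

$$\xi\beta(\varphi)=e_j\big(\eta\beta(\varphi)-f_r\,\eta(w_p)\big)=e_j\big(\eta_{w_p}\beta(\varphi)\big).$$

By Corollary 1 there are only finitely many such $v$. So we can fix $j$ so large that

$$\text{if }v\notin C_p\text{ is active at }\ell\text{ with target }w_p,\text{ then }\xi\beta(D_v)\ne1.\tag{8}$$

Now form the classes $\kappa_{w_p}$ for this $\xi$. Their pullbacks are $2n+1$ linearly independent elements of $H^1(G_K,\chi_\ell\mu^{-1})$, where $\mu=\xi\beta/\theta_\ell$.

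Suppose that $\beta^*\kappa_{w_p}$ is ramified at some $v\nmid\ell$. By Lemma 6, $v$ is active with target $w_p$, and $\theta_\ell=\xi\beta$ on $D_v$. By Proposition 2 the order of $\theta_\ell$ divides $\ell-1$, so it is prime to $r$. Hence $\theta_\ell$ and $\xi\beta$ are both trivial on $D_v$. This contradicts (7) or (8). So all $2n+1$ classes are unramified outside $\ell$.

By Proposition 2 the character $\mu$ has finite order; let $M/K$ be the extension it cuts out. The classes unramified outside $\ell$ lie in the $\mu$-eigenspace of $\mathcal O_M[1/\ell]^\times\otimes\overline{\mathbf Q}_\ell$. By Dirichlet's unit theorem, this unit representation embeds in the permutation representation on the places of $M$ above $\ell$ and $\infty$. There are at most $2n$ orbits of such places under $G_K$, and each contributes $\mu$ at most once. So the eigenspace has dimension at most $2n$, a contradiction.

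## 4 Rigidity for $m$-step solvable quotients

Throughout this section $m\ge2$. It is convenient to let embeddings take values in $\overline{\mathbf Q}$. One that induces a homomorphism $G_K\to G_L^m$ automatically lands in $K^{(m)}$.

**Lemma 8** *Let $U$ be an open subgroup of $G_{\mathbf Q}$. A homomorphism $\alpha:U\to G_L^m$ is induced by at most one embedding of $L^{(m)}$.*

**Proof:** Let $\sigma$ and $\sigma'$ induce $\alpha$; in particular $\alpha$ is open. Lemma 1, applied to the finite extensions of $L$ in $\Omega=L^{(m-1)}$, shows that $\sigma=\sigma'$ on $\Omega$. So $\sigma'=\sigma z$, where $z\in\mathrm{Gal}(L^{(m)}/\Omega)$ commutes with $\alpha(U)$.

By Kummer theory $z$ corresponds to a homomorphism $\Omega^\times\to\widehat{\mathbf Z}(1)$, which is equivariant for $\alpha(U)$. Each element of $\Omega^\times$ is fixed by an open subgroup, and no nonzero element of $\widehat{\mathbf Z}(1)$ is. Hence $z=1$.

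We will twice use the following observation, which is a direct calculation. If $\sigma$ induces the restriction of a homomorphism $\alpha$ to a normal subgroup of $G_K$, then so does $g\sigma\alpha(g)^{-1}$ for every $g\in G_K$.

**Proof of part 1 of Theorem 1:** Uniqueness is Lemma 8. By that lemma and the observation, it is enough to prove existence on an open normal subgroup of $G_K$. Apply Proposition 3 to the open homomorphism $G_K\to G_L^{m+1}\to G_{\mathbf Q}^3$. We may then assume that $\chi\beta=\chi$, and also that $\beta(G_K)$ fixes $\sqrt{-1}$.

Let $E\subset L^{(m-1)}$ be a finite Galois extension of $L$ containing $\sqrt{-1}$. Let $\alpha:G_K\to\mathrm{Gal}(E^{(1)}/L)$ be the map given by $\beta$. We show that $\alpha$ is induced by an embedding of $E^{(1)}$.

Part 2 of Theorem 1 applies to $G_{E^\beta}\to G_E^2$. It gives an embedding $\sigma$ of $E^{(1)}$ that induces $\alpha$ on $G_{E^\beta}$. By the observation and Lemma 1, $g\sigma=\sigma\alpha(g)$ on $E$ for all $g\in G_K$. In particular $\sigma(L)\subset K$, so $\alpha'(g)=\sigma^{-1}g\sigma$ defines a second homomorphism $G_K\to\mathrm{Gal}(E^{(1)}/L)$.

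The maps $\alpha$ and $\alpha'$ agree on $G_{E^\beta}$, and they agree modulo $G_E^1$. So $g\mapsto\alpha(g)\alpha'(g)^{-1}$ is a cocycle with values in $G_E^1$ on the group $H=\mathrm{Gal}(E^\beta/K)$, which we identify with a subgroup of $\mathrm{Gal}(E/L(\sqrt{-1}))$.

Let $C_E$ be the idèle class group and $C_E^0$ its identity component, so that $G_E^1=C_E/C_E^0$. We have $H^1(H,C_E)=0$. Also $C_E^0$ is cohomologically trivial for $H$, since no infinite place ramifies in $E/E^H$ [NSW, §8.2]. Hence $H^1(H,G_E^1)=0$. It follows that $\alpha=z^{-1}\alpha'z$ for some $z\in G_E^1$, and $\sigma z$ induces $\alpha$.

For each $E$, the embeddings of $L^{(m)}$ whose restriction to $E^{(1)}$ induces $\alpha$ thus form a nonempty compact set. These sets decrease as $E$ grows, and the fields $E^{(1)}$ exhaust $L^{(m)}$. Any embedding in their intersection induces $\beta_m$.

**Proof of Theorem 2:** Apply part 1 of Theorem 1 with $L=\mathbf Q$ and $m=2$, and restrict the embedding to the roots of unity.

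**Remarks:**

1. The extra step in Theorem 1 cannot be dropped. Mao [M] points out that finite-step quotients can have automorphisms which are not conjugations. Here is an example for every $L$ and every $m\ge2$.

   Put $G=G_L^m$. Let $A$ be the odd part of $\mathrm{Gal}(L^{(m)}/L^{(m-1)})$, and let $P$ be a Sylow $2$-subgroup of $\mathrm{Gal}(L^{(m)}/L^{(m-2)})$. Let $A'$ be the closure of $[A,P]$. It is nontrivial, because the field $L^{(m-2)}$ is Hilbertian by Kuyk's theorem and so has an $S_3$-extension. The group $A'P$ is the normal closure of $P$ in $G$, and $P$ has no nontrivial fixed points in $A'$. The Frattini argument gives $G=A'\rtimes N_G(P)$.

   Inversion on $A'$ and the identity on $N_G(P)$ therefore define an automorphism of $G$. Suppose that it were induced by $\sigma$. Since $A'$ has odd order, Lemma 1 shows that $\sigma$ fixes $L^{(m-1)}$. Then $\sigma$ commutes with $A'$, which is absurd. For $m=1$, inversion on $G_L^1$ is an example, as it does not preserve $\chi$.

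2. By uniqueness, the embeddings in Theorem 1 are compatible as $m$ grows. So the theorem contains Uchida's conjecture for maximal prosolvable Galois groups. The proof uses neither the Neukirch–Uchida theorem nor Hoshi's criterion.

**Remark on [M]:** With two extra steps, Mao needs only $\beta_2$ to be open, whereas our argument uses the openness of $\beta$ itself. An appendix to [M] records a logarithmic consequence at depth three, and we claim no novelty for Proposition 2 taken by itself.
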